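# Polaritonic ultracold reactions beyond the Franck-Condon limit: photoassociation through multiphoton polaritons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vibrational strong coupling has been proposed to enhance ultracold photoassociation by mixing two neighboring vibrational levels, which can at most double a Franck-Condon (FC) probability. We show that a cavity prepared in its vacuum can do exponentially better. A polariton with $N$ excitations can have weight of order $N^{-1/2}$ on both ends of the vibrational ladder, so the two lasers inherit the FC factors of levels $N$ quanta apart. We construct pulses whose loss is bounded independently of $N$. For harmonic surfaces we prove an exponential advantage over all cavity-free pulses and find the optimal yield at large $N$. In the Morse model of $\mathrm{Rb}_2$, a Stokes intensity that limits the earlier scheme to a yield of $3\times10^{-5}$ gives over 96% in a Kerr cavity matched to the anharmonicity, and over 22% in a linear lossy cavity. All results are analytic, within the rotating-wave approximation.

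---

Ultracold molecules are commonly brought to their ground state by stimulated Raman adiabatic passage (STIRAP) [1]. This requires one excited level that overlaps both an extended initial state and a compact target state. When no such level exists, the usual remedies add driving fields, for example a chain of Raman steps [2] or an infrared laser that dresses the excited state [3].

Vacuum fields offer another route. An optical resonator can channel the emission of the excited molecule into the target [4,5], with further gains in an ensemble [6]. Its cooperativity, however, is proportional to the downward FC probability of the pumped level [5], so the overlap problem remains. Rokaj, Mistakidis and Sadeghpour [7] proposed to change the FC factors themselves with a terahertz cavity. By hybridizing two adjacent vibrational levels of $\mathrm{Rb}_2$ they raised a STIRAP yield from 12.4% to 18.7%. In the Jaynes-Cummings (JC) description their mechanism gains at most a factor of two in each FC probability, and it needs favorable signs on both transitions.

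In this Letter, we use the whole vibrational ladder. The pump excites level $N$, the molecule converts its $N$ vibrational quanta into cavity photons, and the Stokes laser acts on level 0. We find that bosonic stimulation bounds the conversion time independently of $N$. A single polariton then carries both FC factors at a polynomial cost, whatever their signs. We call this *multiphoton FC transfer*. Derivations are given in the Supplementary Material (SM).

*Diatomic Molecule in the Cavity.*—We adopt the model of Ref. [7], in which one cavity mode couples to the vibration on the excited surface, and we allow a Kerr coefficient $K$. In atomic units,

$$\mathcal H=\mathcal H_M+\omega a^\dagger a+Ka^{\dagger2}a^2-\frac{g\omega}{\sqrt2}\,x\,(a+a^\dagger)+\frac{g^2\omega}{2}x^2,\qquad x=R-R_0. \tag{1}$$

The linear cavity of Ref. [7] has $K=0$. The Morse Hamiltonian $\mathcal H_M$ has depth $D$, harmonic frequency $\omega_e$ and anharmonicity $\chi=\omega_e/\nu$, where $\nu=4D/\omega_e$. We take $2\le N\le\nu/4$ and keep the couplings of first order in $g$ that conserve the number of excitations. This is the rotating-wave approximation (RWA).

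Let $|k\rangle$ denote the state with $k$ photons and vibrational level $v=N-k$. The states $k=0,\dots,N$ form a chain. For $\omega=\chi(\nu-2N)+(\chi-K)(N-1)$ its ends are degenerate, and its Hamiltonian is

$$H=\sum_{k=0}^N(\chi-K)\,k(N-k)\,|k\rangle\langle k|+\sum_{k=1}^NJ_k\big(|k\rangle\langle k-1|+\text{h.c.}\big),\qquad J_k=G\rho_{N+1-k}\sqrt{k(N+1-k)}. \tag{2}$$

Here $G=g\omega|x_{01}|/\sqrt2$ is the vacuum coupling of the lowest transition. The factors $\rho_v=|x_{v-1,v}|/(\sqrt v\,|x_{01}|)$ contain the exact Morse matrix elements and satisfy $1\le\rho_v^2\le4/3$.

*Multiphoton Franck-Condon Transfer.*—Let $p_v$ and $s_v$ be the overlaps of the excited level $v$ with the initial and target states. Reference [7] computes polariton overlaps with an unnormalized sum of Fock states. We use normalized states, with the cavity initially empty. The lasers conserve the cavity photon number, so the pump couples to $|P\rangle=p_N|0\rangle$. The Stokes laser couples $|S\rangle=s_0|N\rangle$ to the target molecule with $N$ photons. A polariton $\Psi$ of energy $E$ therefore has the FC factors

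$$F_1=\langle\Psi|P\rangle,\qquad F_2=\langle\Psi|S\rangle .$$

Large FC factors are not sufficient, because other polaritons can cancel the Raman amplitude. We control them through a conversion time $\tau$, defined as any number such that

$$\|(H-E)^{-1}h_j\|\le\tau,\qquad h_1=\frac{|P\rangle}{F_1}-\frac{|S\rangle}{F_2},\qquad h_2=\frac{|P\rangle}{F_1}-\Psi . \tag{3}$$

Both vectors are orthogonal to $\Psi$, and the inverse is taken on that complement.

For a *matched* cavity, $K=\chi$, each added photon is resonant with the next downward vibrational step. For even $N$ there is then a polariton at $E=0$ with (SM III)

$$F_1^2\ge\frac{\alpha_{N/2}}{\rho_N^2}\,p_N^2,\qquad F_2^2\ge\alpha_{N/2}\,s_0^2,\qquad \tau=\frac{\pi}{2G}, \tag{4}$$

where $\alpha_j=4^{-j}\binom{2j}{j}$, so that $\alpha_{N/2}\ge(2N)^{-1/2}$.

Exact matching is not needed. If $|\chi-K|N\le4\eta G$ with $\eta<1$, then for either parity of $N$ some polariton has

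$$F_1^2\ge\frac{p_N^2}{\mathcal C_\eta\sqrt N},\qquad F_2^2\ge\frac{s_0^2}{\mathcal C_\eta\sqrt N},\qquad\tau=\frac{\mathcal C_\eta}{G}, \tag{5}$$

with $\mathcal C_\eta$ depending only on $\eta$. This includes an anharmonic molecule in a linear cavity when $G>\chi N/4$. The value $\eta=1$ corresponds to the self-trapping boundary of the Bose dimer [8].

*Insights from the Harmonic Ladder.*—For $\chi=K=0$, Eq. (2) describes a beam splitter between the vibration and the cavity, or equivalently the perfect-transfer chain of Ref. [9]. It swaps the two oscillators in a time $\pi/2G$, however many quanta they hold. Its central eigenstate has weight $\alpha_j\alpha_{N/2-j}$ on $k=2j$. This is the arcsine distribution known from twin-Fock interference [10], and it peaks at the two ends, where the lasers act. Equations (4) and (5) show that these properties extend to the Morse ladder.

*Photoassociation through the Polariton.*—The amplitudes of the initial state, the excited manifold and the target obey

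$$\begin{aligned}
\dot\psi_i&=-\tfrac{\gamma_i}{2}\psi_i-\tfrac12\Omega_1^*\langle P|\psi_e\rangle,\\
\dot\psi_e&=-\big[\tfrac\gamma2+\mathrm i(H-E)\big]\psi_e+\tfrac12\Omega_1\psi_i|P\rangle-\tfrac12\Omega_2\psi_f|S\rangle,\\
\dot\psi_f&=\tfrac12\Omega_2^*\langle S|\psi_e\rangle .
\end{aligned}\tag{6}$$

These are the STIRAP equations of Ref. [7], with constant phases absorbed and with all $N+1$ polaritons retained. The decay rates satisfy $\gamma>\gamma_i>0$. The electronic Rabi frequencies $\Omega_j(t)$ are complex, so they include detunings, and they obey $|\Omega_j|\le\bar\Omega_j$. The yield $Y$ is the final value of $|\psi_f|^2$, starting from $\psi_i=1$.

Choose positive numbers $C_j\le\bar\Omega_j^2F_j^2/(\gamma\gamma_i)$ and set

$$\varepsilon=\sqrt{\frac{\gamma^2\tau^2}{4}+\frac1{C_1}},\qquad\lambda=\gamma_iC_1\varepsilon(1-\varepsilon),\qquad L=\frac{2\varepsilon}{(1-\varepsilon)(1-\lambda/\gamma)}.$$

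If $\varepsilon<1/3$ and $\lambda<\gamma$, a pump of constant intensity and an explicit decreasing Stokes pulse achieve (SM IV)

$$\sqrt{1-Y}\le\sqrt L+\sqrt{\frac{\lambda L}{\gamma}+\frac{C_1}{C_2}}. \tag{7}$$

No adiabatic approximation enters this bound. Passage through a dressed intermediate manifold is known as straddling STIRAP [11]. Here the vacuum supplies all the intermediate couplings. Losses cannot be avoided in a chain of decaying states [12], but by Eqs. (4) and (5) the bound (7) is independent of the chain length at fixed $C_1$, $C_2$ and $G$.

To compare with free space, we use Eq. (6) with $H=\mathcal H_M$ and let both lasers couple to all excited levels. For any $m$, define $\mathcal P_m=\sum_{v<m}p_v^2$ and $\mathcal S_m=\sum_{v\ge m}s_v^2$, with the continuum included in $\mathcal S_m$. Pulses of any shape, detuning and duration obey (SM V)

$$\sqrt{Y_{\rm bare}}\le\frac{\bar\Omega_1\sqrt{\mathcal P_m}+\bar\Omega_2\sqrt{\mathcal S_m}}{2\sqrt{\gamma_i(\gamma-\gamma_i)}}. \tag{8}$$

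This yields an exponential separation in a linear cavity. Let the excited and target surfaces be the same harmonic well, and let the initial well be displaced with an even Huang-Rhys factor $N$. Then $s_v=\delta_{v0}$ and $p_v^2=e^{-N}N^v/v!$. Since $p_N^2\ge1/(e\sqrt N)$, Eq. (4) gives $F_1^2\ge1/(4N)$. The yield (7) is thus reached with $\bar\Omega_1^2=4NC_1\gamma\gamma_i$ and $\bar\Omega_2^2=\sqrt{2N}\,C_2\gamma\gamma_i$. With the same pump and any Stokes field, Eq. (8) at $m=1$ gives

$$Y_{\rm bare}\le\frac{C_1Ne^{-N}}{1-\gamma_i/\gamma}. \tag{9}$$

The cavity reduces the required pump intensity from exponential to linear in $N$.

The remaining loss is intrinsic. For arbitrary pulses on the two transitions, arbitrary $\omega(t)$ and $K(t)$ at fixed $G$, and any photon loss rate (SM V),

$$Y\le\exp\Big[-2\sum_{k=1}^N\operatorname{arsinh}\frac{\gamma}{4J_k}\Big]. \tag{10}$$

For the harmonic ladder the right side tends to $e^{-\pi\gamma/2G}$ as $N\to\infty$. Two instantaneous $\pi$ pulses separated by the swap time give exactly this value, so it is the limiting optimal yield. Equation (7) reaches it to first order in $\gamma/G$ when $1/C_1$, $\lambda/\gamma$ and $C_1/C_2$ tend to zero.

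We now take the $\mathrm{Rb}_2$ potentials of Ref. [7], with its rates $\gamma=2\pi\times12$ MHz and $\gamma_i=2\pi\times0.72$ kHz, and the target $\Phi_0^{\Sigma_g^+}$. In SM I we prove

$$s_0^2>0.94,\qquad\mathcal S_{20}<10^{-12}. \tag{11}$$

For the level $N=60$ used in Ref. [7], Eq. (4) gives $F_1^2\ge0.089\,p_{60}^2$ and $F_2^2\ge0.096$. The downward FC probability grows by more than $9\times10^{10}$, while the upward one falls by less than a factor of 12.

Fix $\bar\Omega_2=2\pi\times1$ GHz. By Eqs. (8) and (11), every cavity-free transfer through the levels $v\ge20$ has $Y<3\times10^{-5}$, however strong the pump. The same bound covers the JC polaritons of Ref. [7], even with the FC factors defined there, since $(s_n\pm s_{n+1})^2/2\le\mathcal S_{20}$. They would need over 6000 times this Stokes intensity to reach 18.7%. In the matched cavity, with $\bar\Omega_1|p_{60}|=2\pi\times32$ MHz, Eq. (7) gives $Y>78\%$ and $Y>96\%$ at the two couplings of Ref. [7].

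*Linear Cavity with Losses.*—At these couplings a linear cavity does not satisfy $G>\chi N/4$. Photon loss can then replace the Kerr term, through a cascade of Purcell emission [13]. Set $K=0$ and $\Delta=\chi(N-1)$, and let photons leak at the rate $\kappa=2\Delta$, so that the cavity line covers all $N$ transitions. Apply an instantaneous pump $\pi$ pulse, wait for a time $t$, and apply a square Stokes $\pi$ pulse. For every $G$ we obtain (SM VI)

$$Y\ge e^{-\gamma t-\pi\gamma/2\tilde\Omega}\Big[1-\frac{N}{1-\theta}\,e^{-\Gamma_Pt/(1+\theta)}\Big],\qquad\Gamma_P=\frac{2\Delta G^2}{2\Delta^2+5G^2}, \tag{12}$$

where $\theta=\rho_N\Gamma_P/G$ and $\tilde\Omega^2=\bar\Omega_2^2s_0^2-\gamma^2/4>0$. Table I collects the results.

**Table I.** Bounds on the $\mathrm{Rb}_2$ yield, all at $\bar\Omega_2=2\pi\times1$ GHz.

| Route | $g$ (a.u.) | $N$ | Yield |
|---|---|---|---|
| Levels $v\ge20$ or their JC polaritons, any pulses | – | – | $<0.003\%$ |
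| Matched cavity, Eq. (7) | $10^{-3}$ | 60 | $>78\%$ |
| Matched cavity, Eq. (7) | $10^{-2}$ | 60 | $>96\%$ |
| Linear lossy cavity, Eq. (12) | $10^{-2}$ | 60 | $>0.4\%$ |
| Linear lossy cavity, Eq. (12) | $10^{-2}$ | 20 | $>22\%$ |
| Linear lossy cavity, Eq. (12) | $10^{-1}$ | 60 | $>88\%$ |

*Discussion and Outlook.*—Multiphoton polaritons remove the requirement that one vibrational level serve both transitions. An exponentially small overlap is traded for a loss of order $\gamma/G$, which contains no FC factor.

The $\mathrm{Rb}_2$ figures are benchmarks within a model, with the following limits.

- A real homonuclear dimer has no vibrational dipole moment, so an experiment would need a heteronuclear molecule.
- We keep only the resonant laser couplings, as in Ref. [7], but unlike that work we also make the RWA for the cavity. At $g=10^{-2}$ we estimate the omitted shifts at a few hundred MHz, against $J_k/2\pi>10$ GHz for $N=60$. We have not bounded their effect.
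- The matched cavity needs $K=2\pi\times3.8$ GHz and a photon lifetime much longer than $N/\lambda$, which is 0.1 ms at $g=10^{-2}$. The lossy scheme needs neither, but it uses a fast pump.
- The first row of Table I excludes the levels $v<20$, whose outer turning points lie inside the repulsive wall of the initial surface. Equation (9) has no such restriction.

It remains open whether a linear cavity with a swept frequency can match the Kerr cavity when $G\ll\chi N$. The $N$ photons emitted per reaction could also serve to herald single molecules.

---

# SUPPLEMENTARY MATERIAL

Auxiliary symbols are local to each section.

## I. Molecular Model

For the Morse potential $D(e^{-2wx}-2e^{-wx})$ on the line, the levels and the adjacent matrix elements [14] are

$$E_v-E_j=\chi(v-j)(\nu-v-j-1),\qquad|x_{v-1,v}|^2=\frac{v\,[1-(\nu-2v)^{-2}]}{w^2(\nu-v)}. \tag{S1}$$

Put $l=\nu-2v$, so that $l\ge\nu/2\ge4$ for $v\le\nu/4$. The logarithmic derivative of $\rho_v^2$ is $1/(\nu-v)-4/(l^3-l)>0$, so $\rho_v$ increases from $\rho_1=1$. The square bracket in Eq. (S1) decreases with $v$. Hence, for $v<N$,

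$$\rho_N^2\le\frac{\nu-1}{\nu-N}\le\frac43,\qquad(v+1)\rho_{v+1}^2-v\rho_v^2\le\frac{\nu(\nu-1)}{(\nu-v)(\nu-v-1)}<2. \tag{S2}$$

### Franck-Condon factors of the rubidium dimer

Primes refer to the target surface. Reference [7] uses $D=6828$, $D'=3827$ and $\omega_e=\omega_e'=59$, all in cm$^{-1}$, and $R_0'-R_0=0.03$ Å. For $^{87}$Rb,

$$\nu=462.915,\qquad q:=\nu'-1=258.458,\qquad r:=w'/w=1.33573,\qquad w=0.5732\ \text{Å}^{-1}.$$

Let $u=e^{wx}$, $z=\nu/u$ and $y=(\nu'/q)\,e^{-w'(R-R_0')}$. The lowest excited level and the target satisfy $\Phi_0^2\propto z^{\nu-1}e^{-z}$ and $\Phi_f^2\propto y^qe^{-qy}$. In the state $\Phi_f$, the variable $y$ has the distribution

$$\frac{e^{-q\phi(y)}}{I(q)}\frac{dy}{y},\qquad\phi=y-1-\ln y,\qquad I(q)=\Gamma(q)e^qq^{-q}.$$

Also $z=z_0y^{1/r}$ with $z_0=453.71$. Since $1+r^{-1}\ln y\le y^{1/r}\le1+(y-1)/r$,

$$z=z_0\big[1+(y-1-\vartheta\phi)/r\big],\qquad0\le\vartheta(y)\le1. \tag{S3}$$

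The Morse factorization [15] reads $\prod_{j<m}(\mathcal H_M-E_j)=\mathcal A^\dagger\mathcal A$, where

$$\mathcal A=\mathcal A_{m-1}\cdots\mathcal A_0,\qquad\mathcal A_j=\sqrt\chi\,\big[u\partial_u+(\nu-1-z)/2-j\big].$$

For any function $f$ we have $\mathcal A_j(\Phi_0f)=\sqrt\chi\,\Phi_0(u\partial_u-j)f$. With $\mathcal R(u)=\Phi_f/\Phi_0$ this gives $\mathcal A\Phi_f=\chi^{m/2}\Phi_0u^m\mathcal R^{(m)}$. The polynomial $\prod_{j<m}(E-E_j)$ vanishes on the first $m$ levels and increases above them. Therefore

$$\mathcal S_m\le\frac{\|\Phi_0u^m\mathcal R^{(m)}\|^2}{m!\prod_{j<m}(\nu-m-j-1)}. \tag{S4}$$

For $m=1$, Eq. (S3) gives

$$2u\mathcal R'/\mathcal R=(\nu-1-z_0)+(rq-z_0/r)(y-1)+\vartheta\phi z_0/r .$$

The gamma distribution has $\langle(y-1)^2\rangle=1/q$ and $\langle\phi^2\rangle=I''(q)/I(q)<q^{-2}$. The root mean square of this expression is thus below $8.21+0.35+1.32<10$. Hence $1-s_0^2\le25/(\nu-2)<0.06$.

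For $m=20$, Cauchy's formula on the circle $|\zeta-1|=1/3$ and the triangle inequality give

$$\|\Phi_0u^m\mathcal R^{(m)}\|^2\le(m!)^2\,9^m\max_\zeta\big\langle|\mathcal R(\zeta u)/\mathcal R(u)|^2\big\rangle,$$

where the average is taken in $\Phi_f$. Put $\ell=-\ln\zeta$, so that $|\ell|\le\ln\frac32$ and $\operatorname{Re}e^\ell\ge\frac34$. By Eq. (S3) and $z_0/4r<85$,

$$\ln\Big|\frac{\mathcal R(\zeta u)}{\mathcal R(u)}\Big|^2=\operatorname{Re}\big[(rq-\nu+1)\ell+z(e^\ell-1)-qy(e^{r\ell}-1)\big]\le A_0+A_1(y-1)+85\phi,$$

where

$$\begin{aligned}
A_0&=\operatorname{Re}\big[(rq-\nu+1)\ell+z_0(e^\ell-1)-q(e^{r\ell}-1)\big],\\
A_1&=\operatorname{Re}\big[(z_0/r)(e^\ell-1)-q(e^{r\ell}-1)\big].
\end{aligned}$$

Both brackets vanish at $\ell=0$, and all their other Taylor coefficients are negative, because $z_0<qr^2<\nu-1$. Their moduli are therefore largest at $\ell=\ln\frac32$, which gives $|A_0|<6.3$ and $|A_1|<16$.

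With $b=q-85$, the gamma integral and Stirling's bounds show that the average is at most

$$e^{A_0}\,\frac{I(b)}{I(q)}\,e^{-A_1}(1-A_1/b)^{-b}\le e^{6.3}\times1.23\times e^{0.8}<1500 .$$

Equation (S4) then gives

$$\mathcal S_{20}\le\frac{1500\times20!\times9^{20}}{(441.9\times422.9)^{10}}<10^{-12},$$

which proves Eq. (11).

## II. Molecule-Photon Hamiltonian

By Eq. (S1), the energy of $|k\rangle$ relative to $|0\rangle$ is

$$E_{N-k}-E_N+\omega k+Kk(k-1)=k\big[\omega-\chi(\nu-2N)-(\chi-K)(k-1)\big].$$

At the stated $\omega$ this equals $(\chi-K)k(N-k)$. The coupling between $|k-1\rangle$ and $|k\rangle$ has modulus $g\omega\sqrt{k/2}\,|x_{N-k,N-k+1}|=J_k$, and its sign can be absorbed in the basis. This gives Eq. (2).

Reference [7] takes the dipole proportional to $R$ instead of $R-R_0$. The constant part is removed by displacing the excited-state cavity mode by $gR_0/\sqrt2$, and any Kerr term then refers to the displaced mode. The displacement multiplies a laser coupling at photon number $k$ by a factor of at least $1-(2k+1)g^2R_0^2/4$. This exceeds 0.8 for $g\le10^{-2}$ and $k\le60$, and it can be absorbed in $\bar\Omega_j$.

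## III. The Multiphoton Polariton

### Matched cavity

Let $N=2n$ and $\varrho_k=\rho_{N+1-k}$, which decreases to $\varrho_N=1$. The equation $H\Psi=0$ has a solution supported on even sites, with amplitudes $c_{2j+2}=-(J_{2j+1}/J_{2j+2})\,c_{2j}$. Using $\alpha_{j+1}/\alpha_j=(2j+1)/(2j+2)$, we find

$$c_{2j}^2=\frac{\alpha_j\alpha_{n-j}m_j}{Z},\qquad m_j=\prod_{l=1}^j\frac{\varrho_{2l-1}^2}{\varrho_{2l}^2},$$

where $Z$ is the normalization.

The $m_j$ increase with $j$, and telescoping gives $m_n/m_j\le\varrho_{2j+1}^2$. Also $\sum_j\alpha_j\alpha_{n-j}=1$, because $\sum_j\alpha_jt^j=(1-t)^{-1/2}$. Hence

$$Z\le m_n\le\varrho_{2j+1}^2m_j\qquad(0\le j<n). \tag{S5}$$

This gives $c_0^2\ge\alpha_n/\rho_N^2$ and $c_N^2\ge\alpha_n$.

For $h\perp\Psi$ supported on even sites, $H\xi=h$ has a solution supported on odd sites. Multiplying row $2l$ by $c_{2l}$ and summing over $l\le j$ determines it:

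$$J_{2j+1}c_{2j}\xi_{2j+1}=\sum_{l\le j}c_{2l}\langle 2l|h\rangle\qquad(j<n).$$

The right side equals 1 for $h_1$ and lies in $[0,1]$ for $h_2$. Define $\beta_j=1/[(2j+1)\alpha_j]$. The Wallis integrals give

$$\beta_j=\int_0^{\pi/2}\sin^{2j+1}t\,dt\le\int_0^{\pi/2}\sin^{2j}t\,dt=\frac\pi2\alpha_j .$$

With Eq. (S5) and $2l\alpha_l=1/\beta_{l-1}$,

$$\|\xi\|^2\le\sum_{j<n}\frac1{J_{2j+1}^2c_{2j}^2}\le\frac1{G^2}\sum_{j<n}\beta_j\beta_{n-1-j}\le\frac{\pi^2}{4G^2}.$$

This proves Eq. (4).

### Unmatched cavity

Here all implicit constants depend only on $\eta$. Eigenvalues of the chain are simple, and its eigenvectors do not vanish at the ends. For bounded $N$, Eq. (5) therefore follows by compactness in $(\chi-K)/G$ and the $\rho_v$. We may thus take $N$ large.

Since $\|H|N\rangle\|=J_N=G\sqrt N$, some eigenvalue satisfies $|E|\le G\sqrt N$. Put $e_k=(\chi-K)k(N-k)-E$, and consider any real solution of

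$$J_kc_{k-1}+e_kc_k+J_{k+1}c_{k+1}=0,\qquad1\le k<N .$$

We claim that all the quantities $Q_k=J_k(c_{k-1}^2+c_k^2)$, $1\le k\le N$, are comparable. We use the Turán form, a standard tool for recurrences whose coefficients have bounded variation (see, e.g., Ref. [16]):

$$T_k=J_kc_{k-1}^2+e_kc_{k-1}c_k+J_{k+1}c_k^2 .$$

With $t=\sqrt{k(N-k)}\in[\sqrt{N-1},N/2]$, convexity in $t$ gives

$$\frac{|e_k|}{2\sqrt{J_kJ_{k+1}}}\le\frac{2\eta t}{N}+\frac{\sqrt N}{2t}\le\max(\eta,\tfrac12)+O(N^{-1/2}).$$

The ratios $J_{k+1}/J_k$ are bounded above and below. Hence $T_k\asymp Q_k\asymp Q_{k+1}$. The recurrence also gives

$$\frac{T_{k+1}-T_k}{J_{k+1}}=\Big(\frac{J_{k+2}}{J_{k+1}}-\frac{J_{k+1}}{J_k}\Big)c_{k+1}^2+\Big(\frac{e_{k+1}}{J_{k+1}}-\frac{e_k}{J_k}\Big)c_kc_{k+1}.$$

For $\rho_v\equiv1$, the sequence $J_{k+1}/J_k$ is monotone, and $e_k/J_k$ is a sum of two bounded sequences with at most one turning point each. Both have bounded total variation. The bounded monotone factors $\rho_v$ preserve this property. Thus $\sum_k|\ln(T_{k+1}/T_k)|\lesssim1$, which proves the claim.

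For the normalized eigenvector, the two end rows give $|c_1|\le|c_0|$ and $|c_{N-1}|\le|c_N|$. Since $\sum_k1/J_k\le\pi/G$,

$$1\le\sum_k\frac{Q_k}{J_k}\lesssim\frac{J_1c_0^2}{G}\lesssim\sqrt N\,c_0^2,$$

and likewise $1\lesssim\sqrt Nc_N^2$.

Finally, solve $(H-E)\xi=h$ forward from $\xi_0=0$. The last row holds automatically, because $h\perp\Psi$ and $c_N\ne0$. The source in row $k$ launches a homogeneous solution with $Q_{k+1}=\langle k|h\rangle^2/J_{k+1}$. By the claim,

$$\|\xi\|\lesssim G^{-1/2}\sum_{k<N}\frac{|\langle k|h\rangle|}{\sqrt{J_{k+1}}}.$$

For $h_1$ and $h_2$ the sum is at most $(J_1c_0^2)^{-1/2}+(\pi/G)^{1/2}\lesssim G^{-1/2}$. Projecting out $\Psi$ only lowers $\|\xi\|$. This proves Eq. (5).

## IV. STIRAP Pulses and Yield

We prescribe the amplitudes and solve for the fields, as is done in single-photon pulse shaping [17]. Shift $E$ to zero and assume $L<1$, since otherwise Eq. (7) is trivial. Write $\hat P=|P\rangle/F_1$, $\hat S=|S\rangle/F_2$ and $\sigma=(\gamma-\lambda)/2$. For $A>0$ and $B=(1-\varepsilon)A$, define

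$$X=(\sigma+\mathrm iH)^{-1}(A\hat P-B\hat S)=A\Big[\frac\varepsilon\sigma\Psi+(\sigma+\mathrm iH)^{-1}\big((1-\varepsilon)h_1+\varepsilon h_2\big)\Big].$$

The matrix $H$ and the vectors $h_j$ are real, and $\operatorname{Re}(\sigma+\mathrm iH)^{-1}=\sigma(\sigma^2+H^2)^{-1}$. With $\hat P=\Psi+h_2$ and $\sigma\tau\le\varepsilon$, Eq. (3) gives

$$\|X\|^2\le A^2\Big(\frac{\varepsilon^2}{\sigma^2}+\tau^2\Big),\qquad\operatorname{Re}\langle\hat P|X\rangle\ge A\Big(\frac\varepsilon\sigma-\sigma\tau^2\Big)\ge\frac{A\varepsilon(1-\varepsilon)}{\sigma}.$$

Since $C_1\varepsilon^2\ge1$ and $\varepsilon<1/3$, we have $\lambda>\gamma_i$. We can therefore fix $A$ by $2A\operatorname{Re}\langle\hat P|X\rangle=\lambda-\gamma_i$. It follows that

$$A^2\le\frac{\sigma\lambda}{2\varepsilon(1-\varepsilon)}\le\frac{\gamma\gamma_iC_1}{4},\qquad L_*:=\frac{\gamma_i+\gamma\|X\|^2}{\lambda}\le\frac{C_1^{-1}+\frac{\gamma}{2\sigma}(\varepsilon^2+\sigma^2\tau^2)}{\varepsilon(1-\varepsilon)}\le L. \tag{S6}$$

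Put $\varphi=A\operatorname{Im}\langle\hat P|X\rangle$ and define

$$\psi_i=e^{-\lambda t/2-\mathrm i\varphi t},\qquad\psi_e=Xe^{-\lambda t/2},\qquad\psi_f^*\dot\psi_f=B\langle\hat S|X\rangle e^{-\lambda t},\quad\psi_f(0)=\sqrt{C_1/C_2}.$$

Substitution shows that this solves Eq. (6) exactly for the pulses

$$\Omega_1=\frac{2Ae^{\mathrm i\varphi t}}{F_1},\qquad\Omega_2=\frac{2Be^{-\lambda t/2}}{F_2\,\psi_f(t)}. \tag{S7}$$

The total squared norm decays at the rate $\lambda L_*e^{-\lambda t}$. Therefore

$$|\psi_f|^2=C_1/C_2+(1+\|X\|^2-L_*)(1-e^{-\lambda t}),$$

which increases with time. By Eq. (S6), both pulses obey $|\Omega_j|^2F_j^2\le\gamma\gamma_iC_j$ and are admissible.

This solution starts from $|i\rangle+\delta$, where $|i\rangle$ is the true initial state and

$$\|\delta\|^2=\|X\|^2+C_1/C_2\le\lambda L/\gamma+C_1/C_2 .$$

The propagator $U_t$ for the pulses (S7) is a contraction. Hence $d_t(\psi)=(\|\psi\|^2-|\langle f|U_t\psi\rangle|^2)^{1/2}$ is a seminorm bounded by $\|\psi\|$. As $t\to\infty$, $d_t(|i\rangle+\delta)^2\to L_*$. The triangle inequality gives $\sqrt{1-Y}\le\sqrt{L_*}+\|\delta\|$, which proves Eq. (7).

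## V. Upper Bounds on the Yield

### Without the cavity

Split $\psi_e$ into $\psi_<$ and $\psi_\ge$ at level $m$, and let $\xi^2=|\psi_f|^2+\|\psi_<\|^2$. From Eq. (6),

$$\frac{d\xi^2}{dt}\le\bar\Omega_1\sqrt{\mathcal P_m}\,|\psi_i|\,\|\psi_<\|-\gamma\|\psi_<\|^2+\bar\Omega_2\sqrt{\mathcal S_m}\,\xi\|\psi_\ge\|\le c|\psi_i|^2+\bar\Omega_2\sqrt{\mathcal S_m}\,\xi\|\psi_\ge\|,$$

with $c=\bar\Omega_1^2\mathcal P_m/4\gamma$.

Let $M(t)=\max_{t'\le t}\xi(t')$. It suffices to bound $\xi(T)$ at times $T$ where $\xi(T)=M(T)$. Let $\mathcal T$ be the set of $t\le T$ with $\xi=M$. Almost everywhere, $\dot M=\dot\xi$ on $\mathcal T$ and $\dot M=0$ elsewhere.

The function $r^2=\|\psi\|^2-M^2$ is nonincreasing, with $r(0)=1$ and $r(T)^2\ge0$. On $\mathcal T$ it equals $|\psi_i|^2+\|\psi_\ge\|^2$, so there

$$-\frac{dr^2}{dt}\ge\gamma_ir^2+(\gamma-\gamma_i)\|\psi_\ge\|^2\ge2\sqrt{\gamma_i(\gamma-\gamma_i)}\;r\,\|\psi_\ge\| .$$

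Where $r=0$ on $\mathcal T$, also $\psi_\ge=0$. Thus $\int_{\mathcal T}\|\psi_\ge\|\,dt\le[\gamma_i(\gamma-\gamma_i)]^{-1/2}$.

Now put $y^2=M^2+c\int_t^T|\psi_i|^2dt'$. Then $\dot y\le\frac12\bar\Omega_2\sqrt{\mathcal S_m}\|\psi_\ge\|$ on $\mathcal T$, and $\dot y\le0$ elsewhere. Also $y(0)^2\le c/\gamma_i$, since $\gamma_i\int|\psi_i|^2dt\le1$. Integrating up to $y(T)=\xi(T)$ proves Eq. (8).

### With the cavity

Define $\delta_k$ by $2J_k\sinh(\delta_k/2)=\gamma/2$. Let $W$ act on the molecule alone, with eigenvalue $W_v$ on the excited level $v$, where $W_0=1$ and $W_{v-1}/W_v=e^{\delta_{N+1-v}}$. Give the initial state the eigenvalue $W_N$ and the target the eigenvalue 1.

The lasers, the diagonal energies and photon loss do not change $\langle W\rangle$. At most $N$ excitations are present, so every hopping element is at most the corresponding $J_k$. In each excitation sector, $W^{-1/2}\,\mathrm i[H,W]\,W^{-1/2}$ is therefore tridiagonal, with zero diagonal and entries of modulus at most $\gamma/2$. Its norm is at most $\gamma$, so $\mathrm i[H,W]-\gamma W\le0$ on the excited surface.

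Hence $\langle W\rangle$ never increases, and $Y\le W_N$. This is Eq. (10). Its harmonic limit follows from $J_k\ge G\sqrt N$ and $\sum_k[k(N+1-k)]^{-1/2}\to\pi$.

## VI. Cascade in a Linear Cavity

During the waiting time, electronic decay contributes only the factor $e^{-\gamma t}$, which we set aside. Let $b=\sum_v\sqrt v\rho_v|v-1\rangle\langle v|$ act on the vibrational levels, with phases chosen so that the coupling is $-G(b^\dagger a+a^\dagger b)$. Define $\hat M=\hat v+a^\dagger a$ and $\hat I=\mathrm i(b^\dagger a-a^\dagger b)$. Write $n_a=\langle a^\dagger a\rangle$ and $n_b=\langle b^\dagger b\rangle\ge\langle\hat v\rangle$.

The master equation with jump operator $\sqrt\kappa\,a$ gives exactly

$$\frac{d\langle\hat M\rangle}{dt}=-\kappa n_a,\qquad\frac{d\langle\hat I\rangle}{dt}=-2\operatorname{Re}\big\langle(\hat\Delta+\mathrm i\kappa/2)\,b^\dagger a\big\rangle+2G\big\langle[b,b^\dagger]a^\dagger a-b^\dagger b\big\rangle .$$

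The detuning $\hat\Delta=\chi(N+1-2\hat v)$ has modulus at most $\Delta$ for $1\le v\le N$. With $\kappa=2\Delta$, Eq. (S2) and the Cauchy-Schwarz inequality give

$$\frac{d\langle\hat I\rangle}{dt}\le2\sqrt2\,\Delta\sqrt{n_an_b}+4Gn_a-2Gn_b\le\Big(\frac{2\Delta^2}{G}+4G\Big)n_a-Gn_b .$$

For $V=\langle\hat M\rangle+(\Gamma_P/G)\langle\hat I\rangle$ this implies $\dot V\le-\Gamma_P(n_a+n_b)\le-\Gamma_P\langle\hat M\rangle$.

Since $|\langle\hat I\rangle|\le\rho_N\langle\hat M\rangle$, we have $(1-\theta)\langle\hat M\rangle\le V\le(1+\theta)\langle\hat M\rangle$, where $\theta\le\rho_N/\sqrt{10}<1$. With $V(0)=N$,

$$1-\Pr(\hat M=0)\le\langle\hat M\rangle\le\frac{N}{1-\theta}\,e^{-\Gamma_Pt/(1+\theta)}.$$

In the sector $\hat M=0$ the Stokes laser drives a damped two-level system. A pulse of duration $\pi/\tilde\Omega$ transfers the fraction $(\bar\Omega_2s_0/\tilde\Omega)^2e^{-\pi\gamma/2\tilde\Omega}\ge e^{-\pi\gamma/2\tilde\Omega}$. The density matrix is block diagonal in $\hat M$, so the other sectors can only add to the yield. This proves Eq. (12).

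## VII. Evaluation for the Rubidium Dimer

Here $\chi/2\pi=3.821$ GHz and $|x_{01}|=0.1534$ a.u., so $G=0.1085\,g\omega$. The first row of Table I is $\bar\Omega_2^2\mathcal S_{20}/[4\gamma_i(\gamma-\gamma_i)]<2.9\times10^{-5}$.

For the matched cavity with $N=60$, we have $\omega/2\pi=1.310$ THz, $\alpha_{30}=0.10258$ and $\rho_{60}^2<1.147$. The stated fields allow $C_1=10^4$ and $C_2=10^7$.

| $g$ | $G/2\pi$ (GHz) | $\varepsilon$ | $\lambda/\gamma$ | $L$ | Bound on $Y$, Eq. (7) |
|---|---|---|---|---|---|
| $10^{-3}$ | 0.1421 | 0.0671 | 0.0376 | 0.1495 | 0.78 |
| $10^{-2}$ | 1.421 | 0.0120 | 0.0071 | 0.0245 | 0.963 |

For the linear cavity, $\omega=\chi(\nu-N-1)$ and $e^{-\pi\gamma/2\tilde\Omega}>0.98$.

| $g$ | $N$ | $G/2\pi$ (GHz) | $\Gamma_P/2\pi$ (MHz) | $\theta$ | $\gamma t$ | Bound on $Y$, Eq. (12) |
|---|---|---|---|---|---|---|
| $10^{-2}$ | 60 | 1.666 | 12.3 | 0.008 | 4.7 | 0.0043 |
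| $10^{-2}$ | 20 | 1.832 | 46.1 | 0.026 | 1.22 | 0.227 |
| $10^{-1}$ | 60 | 16.66 | 1214 | 0.078 | 0.093 | 0.883 |
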